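\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Card}{\#}
\DeclareMathOperator{\exc}{exc}

\title{Stability and exact complexity of morphic images\\of (eventually) dendric words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

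\maketitle

\begin{abstract}
Gheeraert proved that a non-erasing morphism increases the factor complexity of an eventually dendric word by at most a constant, and asked whether the image is again eventually dendric. We show that it is, without any recurrence assumption and for every morphism, erasing or not, such that the image is bi-infinite. The key step is that eventually dendric shift spaces are closed under topological factors. For non-erasing morphisms, we then replace the complexity bound by a dichotomy: either the two complexities eventually differ by a constant, which we compute, or the slope of the complexity drops by at least one. In the absence of periodic points, the first case occurs exactly for recognizable morphisms. Under the same assumption, we characterize the non-erasing morphisms between alphabets of equal size that map a given dendric word to a dendric word.
\end{abstract}

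%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The extension graph of a factor $w$ of a bi-infinite word records the pairs of letters that can surround $w$. Words in which all these graphs are trees are called dendric~\cite{acyclic}. They include Sturmian words, Arnoux-Rauzy words and codings of regular interval exchanges. By allowing finitely many exceptions, Dolce and Perrin~\cite{DP} obtained the class of eventually dendric words and shift spaces. They proved that this class is closed under conjugacy and asked whether it is closed under topological factors.

Morphic images of these words were studied by Gheeraert~\cite{G}, see also~\cite{thesis}. The main complexity result of~\cite{G} states that, if $x$ is eventually dendric and $\sigma$ is a non-erasing morphism, then there is a constant $C$ such that
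\begin{equation}\label{E:old bound}
    p_{\sigma(x)}(n) \leq p_x(n) + C \quad \text{for all } n.
\end{equation}
(It is also proved there for some words of superlinear complexity, which we do not consider.) That paper ends with two questions. Is $\sigma(x)$ always eventually dendric? And, when $x$ is dendric, for which $\sigma$ is $\sigma(x)$ dendric? For the second one, Gheeraert and Leroy~\cite{GL} gave an answer for morphisms of a special shape, related to return words.

We strengthen~\eqref{E:old bound} in two ways. First, we prove that $\sigma(x)$ is eventually dendric, even if $\sigma$ erases letters, as long as $\sigma(x)$ is bi-infinite (Theorem~\ref{T:morphisms}). Its complexity is therefore eventually affine, and~\eqref{E:old bound} extends to these morphisms. This is deduced from a positive answer to the question of Dolce and Perrin for arbitrary shift spaces (Theorem~\ref{T:factors}). Topological factors of dendric shift spaces are also a subject of joint work of Espinoza and Leroy, presented in the talk~\cite{EL}, which considers only minimal shift spaces. We have not been able to compare their statements with ours, so we claim no priority for the minimal case of Theorem~\ref{T:factors}. None of our results assumes minimality or recurrence.

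Second, we determine when~\eqref{E:old bound} is tight up to a constant, and we find this constant (Theorem~\ref{T:complexity}). The answer involves three numbers $e$, $e^-$ and $e^+$, which count the surplus decompositions under $\sigma$ of bi-infinite, left-infinite and right-infinite words. If $e$ is infinite, then $p_{\sigma(x)}(n) \leq p_x(n) - n + O(1)$. If $e$ is finite then, for all large $n$,
\[
    p_{\sigma(x)}(n) = p_x(n) + \sum_{a \in \cA} (|\sigma(a)| - 1) - \sum_{w \in \cL(x)} m_x(w) (|\sigma(w)| - |w|) - e^- - e^+ + e,
\]
where $m_x(w)$ is the multiplicity of $w$.

This formula leads to an answer to the second question of~\cite{G} when the two alphabets have the same size and the orbit closure of $x$ has no periodic point. The word $\sigma(x)$ is then dendric if and only if $\sigma$ is an isomorphism of free groups and $e^- + e^+ = \sum_a (|\sigma(a)| - 1)$ (Theorem~\ref{T:dendric images}).

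Our method is to express dendricity through sums and intersections of spaces of locally constant functions. Linear algebra has been applied to extension graphs before, in connection with a theorem of Tijdeman, by Andrieu and Cassaigne (see~\cite{Andrieu}) and by Berth\'e, Cecchi Bernales and Espinoza~\cite{BCE}. We indicate below where we adapt their ideas.

\bigskip

Section~\ref{S:definitions} fixes the notation and Section~\ref{S:functions} translates dendricity into linear algebra. The two stability theorems are proved in Section~\ref{S:stability}. The complexity of the image is computed in Section~\ref{S:complexity}, and Section~\ref{S:dendric images} deals with dendric images.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{S:definitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Alphabets are finite and non-empty, and may have a single letter. Intervals are intervals of $\Z$ and may be empty or infinite. We write $\eps$ for the empty word and $x_I$ for the restriction of a word $x$ to an interval $I$. Finite words are indexed from $1$. A word $x \in \cA^\Z$ is \emph{over} $\cA$ if every letter of $\cA$ occurs in it.

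Let $S$ be the shift map, given by $(Sx)_i = x_{i+1}$. A \emph{shift space} is a non-empty closed set $X \subseteq \cA^\Z$ with $S(X) = X$. Its language $\cL(X)$ consists of the finite factors of its elements, and $p_X(n)$ is the cardinality of the set $\cL_n(X)$ of those of length $n$. The orbit closure of $x \in \cA^\Z$ is denoted by $\Omega(x)$. Every notion defined from the language of a shift space is applied to $x$ through $\Omega(x)$, and we write $\cL(x)$, $p_x$, and so on.

A \emph{factor map} $\pi : X \to Y$ is a continuous surjection commuting with $S$. We then call $Y$ a \emph{topological factor} of $X$. A bijective factor map is a \emph{conjugacy}. Since a factor map between shift spaces is given by a local rule, there is an $r$ such that
\begin{equation}\label{E:local rule}
    p_Y(n) \leq p_X(n + r) \quad \text{for all } n.
\end{equation}

For a morphism $\sigma : \cA^* \to \cB^*$, we assume that each letter of $\cB$ occurs in some $\sigma(a)$. It is \emph{non-erasing} if no $\sigma(a)$ is empty. Its \emph{incidence matrix} has as entries the numbers $|\sigma(a)|_b$ of occurrences of $b \in \cB$ in $\sigma(a)$. The word $\sigma(x) = \cdots \sigma(x_{-1}) . \sigma(x_0) \sigma(x_1) \cdots$ is bi-infinite exactly when $\sigma(x_i) \ne \eps$ for infinitely many positive and infinitely many negative $i$. A non-erasing morphism $\sigma$ is \emph{recognizable} on $X$ if the map $(x', k) \mapsto S^k \sigma(x')$ is injective on the pairs with $x' \in X$ and $0 \leq k < |\sigma(x'_0)|$.

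Finally, the \emph{excess} of a surjection $\pi : U \to V$ is
\[
    \exc(\pi) = \sum_{v \in V} \left(\Card \pi^{-1}(v) - 1\right) \in \N \cup \{\infty\}.
\]
Equivalently, it is the supremum of $\Card E - \Card \pi(E)$ over the finite sets $E \subseteq U$. Dimensions of vector spaces are also taken in $\N \cup \{\infty\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dendricity and locally constant functions}\label{S:functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a shift space and $w \in \cL(X)$. The \emph{extension graph} $\cE_X(w)$ has a left vertex for each letter $a$ with $aw \in \cL(X)$, a right vertex for each letter $b$ with $wb \in \cL(X)$, and an edge between them when $awb \in \cL(X)$. The \emph{multiplicity} $m_X(w)$ is its number of edges, minus its number of vertices, plus one. We call $w$ \emph{connected}, \emph{acyclic} or \emph{dendric} if $\cE_X(w)$ is respectively connected, acyclic or a tree. A dendric word has multiplicity zero.

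The word $w$ is \emph{left} (resp., \emph{right}) \emph{special} if $\cE_X(w)$ has several left (resp., right) vertices, and \emph{bispecial} if both hold. Only bispecial words can fail to be dendric. The shift space $X$ is \emph{eventually dendric} if, for some $N$, all words of $\cL(X)$ of length at least $N$ are dendric. The least such $N$ is its \emph{threshold}, and $X$ is \emph{dendric} if the threshold is $0$.

Counting edges and vertices gives the classical identity~\cite{CN}
\begin{equation}\label{E:second difference}
    p_X(n+2) - 2 p_X(n+1) + p_X(n) = \sum_{w \in \cL_n(X)} m_X(w).
\end{equation}
If $X$ is eventually dendric, summing it twice shows that, for all large $n$,
\begin{equation}\label{E:affine}
    p_X(n) = 1 + (p_X(1) - 1) n + \sum_{w \in \cL(X)} m_X(w) (n - 1 - |w|),
\end{equation}
where the sum has finitely many non-zero terms. Thus $p_X$ is eventually affine. Its \emph{slope} is a non-negative integer, which we denote by $\alpha(X)$. For a dendric word $x$ over $\cA$, we have $p_x(n) = (\Card \cA - 1) n + 1$ for all $n$.

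We will use the following result, in which the equality of the slopes comes from~\eqref{E:local rule}.

\begin{thm}[Dolce and Perrin~\cite{DP}]\label{T:conjugacy}
A shift space conjugate to an eventually dendric shift space is eventually dendric, with the same slope.
\end{thm}

\begin{defi}
For an interval $I$, let $\cF_X(I)$ be the set of functions $X \to \Q$ that depend on finitely many coordinates, all lying in $I$. We write $\cF_X[i,j]$ for $\cF_X([i,j])$, similarly for half-lines, and $\cF_X$ for $\cF_X(\Z)$.
\end{defi}

Each $\cF_X(I)$ is an algebra containing the constants, and has dimension $p_X(\Card I)$ if $I$ is finite. By compactness, $\cF_X(I)$ can be seen as the algebra of all locally constant functions on $X_I = \{x_I \mid x \in X\}$. The map $f \mapsto f \circ S$ is an isomorphism from $\cF_X(I)$ to $\cF_X(I+1)$, so the identities below remain valid when all intervals are translated.

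\begin{lem}\label{L:dictionary}
Let $X$ be a shift space and $n \geq 0$.
\begin{enumerate}
\item All words of $\cL_n(X)$ are connected if and only if $\cF_X[0,n] \cap \cF_X[1,n+1] = \cF_X[1,n]$.
\item All words of $\cL_n(X)$ are acyclic if and only if $\cF_X[0,n] + \cF_X[1,n+1] = \cF_X[0,n+1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be the disjoint union of the graphs $\cE_X(w)$, $w \in \cL_n(X)$, and let $c$ be its number of connected components. Its left vertices and its right vertices form two copies of $\cL_{n+1}(X)$, and its edges correspond to $\cL_{n+2}(X)$. A pair $(f, g) \in \cF_X[0,n] \times \cF_X[1,n+1]$ is thus a labeling of the vertices of $G$ by rational numbers. We have $f = g$ on $X$ exactly when the two ends of each edge have the same label. Hence the intersection of the two spaces has dimension $c$, and their sum has dimension $2p_X(n+1) - c$.

The intersection contains $\cF_X[1,n]$, so it equals this space if and only if $c = p_X(n)$. This proves the first item. The sum is contained in $\cF_X[0,n+1]$, so it equals this space if and only if $p_X(n+2) = 2p_X(n+1) - c$. This equality says that $G$ is a forest.
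\end{proof}

\begin{lem}\label{L:half-lines}
Let $X$ be eventually dendric with threshold $N$. For all $n \geq N$,
\[
    \cF_X(-\infty, n] + \cF_X[1, \infty) = \cF_X
    \quad \text{and} \quad
    \cF_X(-\infty, n] \cap \cF_X[1, \infty) = \cF_X[1,n].
\]
\end{lem}
\begin{proof}
By iterating the second item of Lemma~\ref{L:dictionary}, $\cF_X$ is the sum of the spaces $\cF_X(I)$ with $\Card I = N + 1$. Each such $I$ is contained in $(-\infty, n]$ or in $[1, \infty)$, which gives the first equality.

Let $f$ be in the intersection and let $j \geq n$ be minimal such that $f \in \cF_X[1,j]$. Suppose that $j > n$. Then $f \in \cF_X(-\infty, j-1]$, so there is a largest $i \leq 1$ with $f \in \cF_X[i,j-1]$, and $i \leq 0$ by the choice of $j$. As $j - 1 - i \geq N$, Lemma~\ref{L:dictionary} gives
\[
    f \in \cF_X[i,j-1] \cap \cF_X[i+1,j] = \cF_X[i+1,j-1],
\]
contradicting the choice of $i$. So $f \in \cF_X[1,n]$. The reverse inclusion is clear.
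\end{proof}

The last lemma of this section interprets the excess as a codimension.

\begin{lem}\label{L:excess}
Let $\pi : U \to V$ be a continuous surjection between totally disconnected compact metric spaces. In the space of locally constant functions $U \to \Q$, the functions $g \circ \pi$ with $g$ locally constant form a subspace of codimension $\exc(\pi)$.
\end{lem}
\begin{proof}
If a locally constant function $f$ is constant on the fibers of $\pi$, then $f = g \circ \pi$, where the finitely many level sets of $g$ are compact, hence also open. The subspace is therefore defined by $\exc(\pi)$ linear equations, and its codimension is at most $\exc(\pi)$. Conversely, for a finite set $E \subseteq U$, restriction to $E$ maps the whole space onto $\Q^E$, and the subspace into a space of dimension $\Card \pi(E)$. So the codimension is at least $\Card E - \Card \pi(E)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
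\section{Stability of eventual dendricity}\label{S:stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with topological factors. The idea is to sort the functions on the factor according to the coordinates of the \emph{original} shift space on which they depend. The intersection property of Lemma~\ref{L:dictionary} is then inherited, and linear growth forces the sum property.

\begin{thm}\label{T:factors}
Let $\pi : X \to Y$ be a factor map between shift spaces. If $X$ is eventually dendric, then $Y$ is eventually dendric and $\alpha(Y) \leq \alpha(X)$.
\end{thm}
\begin{proof}
Let $N$ be the threshold of $X$. Define
\[
    \cH[i,j] = \{g \in \cF_Y \mid g \circ \pi \in \cF_X[i,j]\}
    \quad \text{and} \quad
    q(n) = \dim \cH[1,n].
\]
The sets $\cH[i,j]$ are algebras containing the constants, their union is $\cF_Y$, and $g \mapsto g \circ S$ maps $\cH[i,j]$ bijectively to $\cH[i+1,j+1]$. Since $\pi$ is onto, $q(n) \leq p_X(n)$. By Lemma~\ref{L:dictionary} applied to $X$,
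\begin{equation}\label{E:H intersection}
    \cH[0,n] \cap \cH[1,n+1] = \cH[1,n] \quad \text{for all } n \geq N.
\end{equation}
For these values of $n$, we deduce that
\begin{equation}\label{E:convexity}
    q(n+2) \geq \dim \left(\cH[0,n] + \cH[1,n+1]\right) = 2q(n+1) - q(n).
\end{equation}
The integers $q(n+1) - q(n)$, $n \geq N$, thus form a non-decreasing sequence. This sequence is bounded because $q(n) \leq p_X(n) = O(n)$, so it is constant from some index $M \geq N$ on. From this index on, \eqref{E:convexity} is an equality, that is,
\begin{equation}\label{E:H sum}
    \cH[0,n] + \cH[1,n+1] = \cH[0,n+1] \quad \text{for all } n \geq M.
\end{equation}
By induction on $j - i$, we obtain
\begin{equation}\label{E:H generated}
    \cH[i, j+M] = \sum_{k=i}^{j} \cH[k, k+M] \quad \text{for all } i \leq j.
\end{equation}

We now recode $Y$. Say that two points of $Y$ are equivalent if no function of $\cH[0,M]$ separates them. As $\cH[0,M]$ has finite dimension, the classes form a finite partition $\cP$ of $Y$ into clopen sets. As $\cH[0,M]$ is an algebra containing the constants, it contains the indicator function of each class, and it is spanned by these functions. Let $\varphi : Y \to \cP^\Z$ be such that $\varphi(y)_k$ is the class of $S^k y$. It is a factor map onto a shift space $Y'$.

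The map $f \mapsto f \circ \varphi$ is an injective algebra homomorphism from $\cF_{Y'}$ to $\cF_Y$, and it sends $\cF_{Y'}[k,k]$ onto $\cH[k,k+M]$. For $i \leq j$, it therefore sends $\cF_{Y'}[i,j]$ onto the algebra generated by the $\cH[k,k+M]$, $i \leq k \leq j$. By~\eqref{E:H generated}, this algebra is $\cH[i,j+M]$.

This has two consequences. First, every element of $\cF_Y$ is of the form $f \circ \varphi$. Since $\cF_Y$ separates the points of $Y$, the map $\varphi$ is a conjugacy. Second, for $n \geq 1$, equalities~\eqref{E:H intersection} and~\eqref{E:H sum} at the index $n + M$ are exactly the two conditions of Lemma~\ref{L:dictionary} for $\cL_n(Y')$. All non-empty words of $\cL(Y')$ are thus dendric. By Theorem~\ref{T:conjugacy}, $Y$ is eventually dendric, and the inequality of the slopes follows from~\eqref{E:local rule}.
\end{proof}

\begin{rem}
The construction of $Y'$ does not use the coordinates of $Y$. It shows that every totally disconnected compact metric system which is a topological factor of an eventually dendric shift space is conjugate to a shift space whose non-empty words are all dendric.
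\end{rem}

To pass from factor maps to morphisms, we use a standard decomposition (see for example~\cite{Lustig}). Given a non-erasing morphism $\sigma : \cA^* \to \cB^*$, consider the alphabet of pairs $(a,k)$ with $a \in \cA$ and $1 \leq k \leq |\sigma(a)|$, and the morphisms
\[
    \tau : a \mapsto (a,1)(a,2) \cdots (a, |\sigma(a)|),
    \qquad
    \pi : (a,k) \mapsto \sigma(a)_k.
\]
Then $\sigma = \pi \circ \tau$, and we call $\tau$ the \emph{subdivision} associated with $\sigma$. The letter-to-letter morphism $\pi$ induces a factor map $\Omega(\tau(x)) \to \Omega(\sigma(x))$. The elements of $\Omega(\tau(x))$ are the words $S^k \tau(x')$ with $x' \in \Omega(x)$ and $0 \leq k < |\sigma(x'_0)|$, each written in a unique way. Hence this factor map is a conjugacy if and only if $\sigma$ is recognizable on $\Omega(x)$.

We set $\delta(\sigma) = \sum_{a \in \cA} (|\sigma(a)| - 1)$ and, for an eventually dendric word $x$ over $\cA$,
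\[
    \kappa(x, \sigma) = \delta(\sigma) - \sum_{w \in \cL(x)} m_x(w) (|\sigma(w)| - |w|).
\]
The non-empty factors of $\tau(x)$ correspond to the coverings counted in~\cite{G}, where their number is shown to be eventually $p_x(n)$ plus a constant. The next lemma identifies this constant.

\begin{lem}\label{L:subdivision}
Let $x$ be a bi-infinite word over $\cA$ and let $\tau$ be the subdivision associated with a non-erasing morphism $\sigma$. Then $\tau(x)$ is eventually dendric if and only if $x$ is. In that case, $p_{\tau(x)}(n) = p_x(n) + \kappa(x, \sigma)$ for all large $n$.
\end{lem}
\begin{proof}
In $\tau(x)$, the letter $(a,k)$ is always preceded by $(a,k-1)$ if $k > 1$, and always followed by $(a,k+1)$ if $k < |\sigma(a)|$. Every non-empty bispecial factor is therefore of the form $\tau(w)$ with $w \in \cL(x)$ non-empty. Moreover, for every non-empty $w \in \cL(x)$, the graph $\cE_{\tau(x)}(\tau(w))$ is obtained from $\cE_x(w)$ by renaming each left vertex $a$ as $(a, |\sigma(a)|)$ and each right vertex $b$ as $(b,1)$. This proves the equivalence.

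We have $p_{\tau(x)}(n) = p_x(n) + \delta(\sigma)$ for $n = 1$ and $n = 2$, so $m_{\tau(x)}(\eps) = m_x(\eps) - \delta(\sigma)$. Applying~\eqref{E:affine} to both words gives, for large $n$,
\[
    p_{\tau(x)}(n) - p_x(n) = \delta(\sigma) n - \delta(\sigma)(n-1) - \sum_{w \in \cL(x)} m_x(w) (|\sigma(w)| - |w|) = \kappa(x, \sigma). \qedhere
\]
\end{proof}

\begin{thm}\label{T:morphisms}
Let $x$ be an eventually dendric word and let $\sigma$ be any morphism such that $\sigma(x)$ is bi-infinite. Then $\sigma(x)$ is eventually dendric and $\alpha(\sigma(x)) \leq \alpha(x)$. In particular, \eqref{E:old bound} holds for some constant $C$.
\end{thm}
\begin{proof}
We restrict $\sigma$ to the letters occurring in $x$. If $\sigma$ is non-erasing, then $\tau(x)$ is eventually dendric with slope $\alpha(x)$ by Lemma~\ref{L:subdivision}, and Theorem~\ref{T:factors} applies to $\pi : \Omega(\tau(x)) \to \Omega(\sigma(x))$.

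In general, let $\chi$ be the morphism mapping the letters erased by $\sigma$ to $0$ and the other letters to $1$. By the previous case, $\chi(x)$ is eventually dendric. By hypothesis, it has infinitely many occurrences of $1$ in both directions. Suppose that its runs of $0$ have unbounded lengths. Then $10^n1$ is a factor of $\chi(x)$ for infinitely many $n$. For each such $n$, the words $10^{n+1}$, $0^{n+1}1$ and $0^{n+2}$ are factors too, so the extension graph of $0^n$ has a cycle. This is a contradiction.

Consequently, cutting $x$ just before each non-erased letter produces finitely many different pieces. Up to a shift, we can write $x = \theta(x')$, where the morphism $\theta$ maps the letters of $x'$ bijectively to these pieces. The morphism $\theta$ is recognizable on $\Omega(x')$, since the cuts are located by the non-erased letters. By Theorem~\ref{T:conjugacy} and by Lemma~\ref{L:subdivision} applied to $\theta$, the word $x'$ is eventually dendric and $\alpha(x') = \alpha(x)$. Finally, $\sigma \circ \theta$ is non-erasing and $\sigma(x)$ is a shift of $(\sigma \circ \theta)(x')$, so the first case applies.
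\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factor complexity}\label{S:complexity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $x$ is a bi-infinite word over $\cA$ and $\sigma = \pi \circ \tau : \cA^* \to \cB^*$ is non-erasing. We write
\[
    X = \Omega(x), \qquad Z = \Omega(\tau(x)), \qquad Y = \Omega(\sigma(x)).
\]
We extend the coverings of~\cite{G} from finite to infinite words.

\begin{defi}
For an interval $I$, let $\pi_I : Z_I \to Y_I$ be the surjection obtained by applying $\pi$ to each letter. The \emph{coverings} of a word of $Y_I$ are its preimages under $\pi_I$. We set
\[
    e = \exc(\pi_\Z), \qquad e^- = \exc(\pi_{(-\infty,0]}), \qquad e^+ = \exc(\pi_{[1,\infty)}).
\]
\end{defi}

For instance, a covering of a right-infinite word $\eta$ amounts to a right-infinite word $\xi$ of $X$, together with a proper prefix of the image of its first letter whose removal turns $\sigma(\xi)$ into $\eta$. Note that $e = 0$ if and only if $\sigma$ is recognizable on $X$.

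\begin{thm}\label{T:complexity}
Let $x$ be an eventually dendric word over $\cA$ and let $\sigma$ be a non-erasing morphism.
\begin{enumerate}
\item If $e$ is finite, then so are $e^-$ and $e^+$ and, for all large $n$,
\[
    p_{\sigma(x)}(n) = p_x(n) + \kappa(x, \sigma) - e^- - e^+ + e.
\]
\item If $e$ is infinite, then so is $e^- + e^+$, and $\alpha(\sigma(x)) \leq \alpha(x) - 1$.
\end{enumerate}
Moreover, if $\Omega(x)$ has no periodic point, then $e$ is finite if and only if $\sigma$ is recognizable on $\Omega(x)$.
\end{thm}
\begin{proof}
Both $Z$ and $Y$ are eventually dendric, by Lemma~\ref{L:subdivision} and Theorem~\ref{T:morphisms}. Let $n$ be at least their two thresholds. By Lemma~\ref{L:half-lines}, for $W \in \{Y, Z\}$, the maps $f \mapsto (f,f)$ and $(f,g) \mapsto f - g$ give an exact sequence
\[
    0 \to \cF_W[1,n] \to \cF_W(-\infty,n] \oplus \cF_W[1,\infty) \to \cF_W \to 0.
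\]
Since $\pi$ is letter-to-letter, composition with $\pi$ embeds $\cF_Y(I)$ in $\cF_Z(I)$ for every interval $I$. It thus embeds the sequence of $Y$ in the sequence of $Z$. By the snake lemma, the quotients form an exact sequence
\[
    0 \to \frac{\cF_Z[1,n]}{\cF_Y[1,n]} \to \frac{\cF_Z(-\infty,n]}{\cF_Y(-\infty,n]} \oplus \frac{\cF_Z[1,\infty)}{\cF_Y[1,\infty)} \to \frac{\cF_Z}{\cF_Y} \to 0.
\]
By Lemma~\ref{L:excess}, the dimension of $\cF_Z(I)/\cF_Y(I)$ is $\exc(\pi_I)$, which does not change when $I$ is translated. We therefore have, in $\N \cup \{\infty\}$,
\[
    e^- + e^+ = \left(p_Z(n) - p_Y(n)\right) + e.
\]
In particular, $e$ is finite if and only if $e^- + e^+$ is. The first item then follows from Lemma~\ref{L:subdivision}.

Suppose that $e$ is infinite. For any $d$, we can choose $d$ elements of $\cF_Z$ that are linearly independent modulo $\cF_Y$. They belong to $\cF_Z(I)$ for some finite interval $I$, and are independent modulo $\cF_Y(I)$. So $p_Z - p_Y$ is not bounded above. Both functions being eventually affine with integer slopes, we get $\alpha(Y) \leq \alpha(Z) - 1 = \alpha(x) - 1$.

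Finally, if $0 < e < \infty$, then the union of the fibers of $\pi_\Z$ having several elements is a non-empty finite $S$-invariant subset of $Z$. Thus $Z$ has a periodic point, and so does $X$.
\end{proof}

\begin{ex}\label{Ex:periodic}
Let $x = \cdots 000.1000 \cdots$, which is dendric, and let $\sigma : 0 \mapsto 00, 1 \mapsto 1$. Then $\kappa(x, \sigma) = 1$. An infinite word of $Y$ has one covering if it contains the letter $1$, and two otherwise. Hence $e = e^- = e^+ = 1$, and the formula gives $p_{\sigma(x)}(n) = p_x(n)$, as it should since $\sigma(x) = x$. The hypothesis on periodic points is thus needed in the last statement of the theorem.
\end{ex}

\begin{rem}\label{R:computing}
For a recognizable morphism, $e^-$ and $e^+$ come from finitely many comparisons. Indeed, $\pi_\Z^{-1}$ is then given by a local rule, so there is an $r$ such that two coverings of the same right-infinite word agree after their first $r$ letters. If they are distinct, they are of the form $u\zeta$ and $u'\zeta$, where $|u| = |u'| \leq r$ and the last letters of $u$ and $u'$ differ. All the prefixes of $\zeta$ are then left special. As $Z$ has at most $p_Z(n+1) - p_Z(n)$ left special words of length $n$, there are at most $\alpha(x)$ possible words $\zeta$. The situation is symmetric for $e^-$.
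\end{rem}

\begin{ex}\label{Ex:AR}
Let $x$ be an Arnoux-Rauzy word over $\cA$, with $\Card \cA \geq 2$. Its left special factors are the prefixes of a single non-periodic right-infinite word $\xi$, which every letter can precede. So, for each $a \in \cA$, exactly one left-infinite word $\lambda_a$ ending with $a$ can precede $\xi$ in $X$. Define symmetrically the right-infinite words $\rho_a$, beginning with $a$, from the right special factors.

Let $\sigma$ be recognizable on $X$. In Remark~\ref{R:computing}, we must have $\zeta = \tau(\xi)$, and $u$, $u'$ are suffixes of two different words $\tau(\lambda_a)$. Their common length $j$ is determined by $u\zeta$, because $\zeta$ is not periodic. Grouping the coverings according to $j$, and arguing symmetrically for $e^-$, we find
\begin{align*}
    e^+ &= \sum_{j \geq 1} \left(\Card \cA - \Card \{\text{suffix of length $j$ of } \sigma(\lambda_a) \mid a \in \cA\}\right),\\
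    e^- &= \sum_{j \geq 1} \left(\Card \cA - \Card \{\text{prefix of length $j$ of } \sigma(\rho_a) \mid a \in \cA\}\right).
\end{align*}
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dendric images}\label{S:dendric images}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now use Theorem~\ref{T:complexity} to determine when the image of a dendric word is dendric. The following lemma is a version, for functions, of the folding of Rauzy graphs in~\cite{acyclic}. See also~\cite{BCE} for the link between coboundaries and connectedness.

\begin{lem}\label{L:cocycle}
Let $W$ be a dendric shift space. Let $\Gamma$ be a set on which each letter $a$ acts by a bijection $\gamma \mapsto \gamma \cdot a$. If $\psi : W \to \Gamma$ is locally constant and $\psi(Sy) = \psi(y) \cdot y_0$ for all $y \in W$, then $\psi$ is constant.
\end{lem}
\begin{proof}
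Take $i \leq 0 \leq j$, with $j - i$ minimal, such that $\psi(y)$ only depends on $y_{[i,j-1]}$. If $i < 0$, the equality $\psi(y) = \psi(Sy) \cdot y_0^{-1}$ shows that $\psi(y)$ is also determined by $y_{[i+1,j]}$. By Lemma~\ref{L:dictionary}, applied to the indicator functions of the level sets of $\psi$, it is determined by $y_{[i+1,j-1]}$, against minimality. If $j > 0$, the equality $\psi(y) = \psi(S^{-1}y) \cdot y_{-1}$ shows that $\psi(y)$ is determined by $y_{[i-1,j-2]}$, hence by $y_{[i,j-2]}$, again against minimality. So $i = j = 0$.
\end{proof}

The next statement is close to the result of Andrieu and Cassaigne that words with rationally independent letter frequencies and minimal complexity are dendric~\cite{Andrieu}, see also~\cite{BCE}. We adapt their idea, replacing the condition on frequencies by a condition on $\sigma$.

\begin{prop}\label{P:full rank}
Let $x$ be a dendric word over $\cA$ and let $\sigma : \cA^* \to \cB^*$ be a non-erasing morphism whose incidence matrix has rank $\Card \cB$. If $p_{\sigma(x)}(n) = (\Card \cB - 1) n + 1$ for infinitely many $n$, then $\sigma(x)$ is dendric.
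\end{prop}
\begin{proof}
For $n \geq 0$, consider the linear map
\[
    D_n : \Q^\cB \oplus \cF_Y[0,n-1] \to \cF_Y[0,n], \qquad D_n(f,g)(y) = f(y_0) + g(y) - g(Sy).
\]
Let $(f,g)$ be in its kernel. The locally constant function $\psi = g \circ \sigma$ on $X$ satisfies
\[
    \psi(Sx') = \psi(x') + \sum_{b \in \cB} |\sigma(x'_0)|_b \, f(b) \quad \text{for all } x' \in X.
\]
By Lemma~\ref{L:cocycle}, with the letters acting on $\Q$ by translations, $\psi$ is constant. Thus $\sum_b |\sigma(a)|_b f(b) = 0$ for all $a \in \cA$, and $f = 0$ by the hypothesis on the rank. Then $g$ is constant on the orbit of $\sigma(x)$, hence on $Y$. The kernel of $D_n$ therefore has dimension one, and
\[
    p_Y(n+1) \geq p_Y(n) + \Card \cB - 1,
\]
with equality if and only if $D_n$ is onto.

Since $p_Y(0) = 1$, the hypothesis on the complexity forces equality for every $n$. For $n \geq 1$, the image of $D_n$ lies in $\cF_Y[0,n-1] + \cF_Y[1,n]$, so every word of $\cL(Y)$ is acyclic by Lemma~\ref{L:dictionary}. An acyclic word whose extension graph has $c$ components has multiplicity $1 - c \leq 0$. By~\eqref{E:second difference}, the multiplicities of the words of each length add up to zero. Hence all the extension graphs are trees.
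\end{proof}

We denote by $F_\cA$ the free group on $\cA$.

\begin{thm}\label{T:dendric images}
Let $x$ be a dendric word over $\cA$ such that $\Omega(x)$ has no periodic point, and let $\sigma : \cA^* \to \cB^*$ be a non-erasing morphism with $\Card \cA = \Card \cB$. The following are equivalent:
\begin{enumerate}
\item $\sigma(x)$ is dendric;
\item $\sigma$ extends to an isomorphism $F_\cA \to F_\cB$, and $e^- + e^+ = \delta(\sigma)$;
\item the incidence matrix of $\sigma$ has non-zero determinant, and $e^- + e^+ = \delta(\sigma)$.
\end{enumerate}
In that case, $\sigma$ is recognizable on $\Omega(x)$.
\end{thm}
\begin{proof}
As $x$ is dendric, $\kappa(x, \sigma) = \delta(\sigma)$. Assume the first item. Then $p_{\sigma(x)} = p_x$, so Theorem~\ref{T:complexity} shows that $\sigma$ is recognizable and that $e^- + e^+ = \delta(\sigma)$.

Let $K = \sigma(F_\cA)$ and let $\Gamma$ be the set of right cosets of $K$ in $F_\cB$, on which $\cB$ acts by right multiplication. For $z \in Z$ with $z_0 = (a,k)$, set $\psi(z) = K \sigma(a)_{[1,k-1]}$. Then $\psi(Sz) = \psi(z) \cdot \pi(z_0)$. This is immediate if $k < |\sigma(a)|$, and follows from $K\sigma(a) = K$ if $k = |\sigma(a)|$. Since $\pi_\Z$ is a conjugacy and $Y$ is dendric, Lemma~\ref{L:cocycle} applies to $\psi \circ \pi_\Z^{-1}$. So $\psi$ is constant, equal to $K$, and $Kb = K$ for all $b \in \cB$. Thus $\sigma : F_\cA \to F_\cB$ is onto. A surjective homomorphism between free groups of the same finite rank is an isomorphism~\cite{LS}, which gives the second item.

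The second item implies the third by abelianization.

Assume the third item. As $e^- + e^+$ is finite, Theorem~\ref{T:complexity} gives $e = 0$ and $p_{\sigma(x)}(n) = p_x(n) = (\Card \cB - 1) n + 1$ for all large $n$. By Proposition~\ref{P:full rank}, $\sigma(x)$ is dendric.
\end{proof}

The hypothesis on $\Omega(x)$ holds for every uniformly recurrent dendric word on at least two letters, since its orbit closure is minimal and infinite. Example~\ref{Ex:periodic} shows that it cannot be removed. The next example shows that being an isomorphism of free groups is not sufficient.

\begin{ex}
Let $x$ be an element of the Tribonacci shift space, generated by $1 \mapsto 12$, $2 \mapsto 13$, $3 \mapsto 1$, and let
\[
    \sigma_1 :
    \begin{cases}
        1 \mapsto 1\\
        2 \mapsto 2\\
        3 \mapsto 123
    \end{cases}
    \qquad
    \sigma_2 :
    \begin{cases}
        1 \mapsto 1\\
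        2 \mapsto 132\\
        3 \mapsto 3.
    \end{cases}
\]
Both are automorphisms of the free group, and $\delta(\sigma_1) = \delta(\sigma_2) = 2$. Both are recognizable, because the last letter of the image of length three occurs nowhere else in the images.

We apply Example~\ref{Ex:AR}. For each morphism, the images of the letters end with distinct letters, so $e^+ = 0$. In $x$, the only right special letter is $1$, and $11$ is always followed by $2$. Thus $\rho_1$ begins with $12$. The words $\sigma_1(\rho_1)$ and $\sigma_1(\rho_3)$ then have $12$ as their longest common prefix, while $\sigma_1(\rho_2)$ begins with $2$. So $e^- = 2$ and $\sigma_1(x)$ is dendric. On the other hand, the words $\sigma_2(\rho_a)$ begin with $11$, $13$ and $3$, so $e^- = 1$. The word $\sigma_2(x)$ is eventually dendric but not dendric, and its complexity is $2n + 2$ for large $n$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
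\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Eventual dendricity is preserved by topological factors and by morphisms. For a non-erasing morphism, the complexity of the image is given, for large lengths, by an exact formula whenever the slope does not drop. We leave two questions open.
\begin{enumerate}
\item
    The proof of Theorem~\ref{T:factors} gives no bound on the index $M$. Which data on $x$ and $\sigma$ are needed to bound the threshold of $\sigma(x)$?
\item
    When $e$ is infinite, Theorem~\ref{T:complexity} only bounds the slope of the image. Is there an exact formula in this case too? By Proposition~\ref{P:full rank}, it would extend the characterization of dendric images to the morphisms of full rank with $\Card \cB < \Card \cA$.
\end{enumerate}

\end{document}
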